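\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Val}{\operatorname{Value}}
\newcommand{\R}{\mathcal{R}}

\title{Simpler Deterministic $k$-Clustering on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forster, Nazari, Rao, and Skarlatos recently showed that incremental $k$-center on graphs has a deterministic $(2+\eps)$-approximation in $\tilde O(m/\eps)$ time. Their proof rests on a dynamic shortest-path data structure of G\'orkiewicz and Karczmarz.
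\begin{itemize}
\item Our main contribution is a short proof of this theorem from first principles. The algorithm keeps one label per vertex and runs one ordinary Dijkstra search per center. If $2^h$ is the largest power of two dividing $i$, the $i$-th search starts from the last $2^h$ centers and multiplies all edge weights by $q-h$, for a fixed integer $q$. The labels have a closed form, from which both accuracy and running time follow.
\item As an application, we also give short proofs of their randomized and deterministic theorems on incremental $(k,z)$-clustering.
\end{itemize}
\end{abstract}

\section{Introduction}

A $k$-clustering problem asks for $k$ centers that represent a data set well. We consider data given as an undirected graph $G=(V,E,w)$ with $n$ vertices, $m$ edges, and nonnegative weights, where $\dist$ is the shortest-path distance. A set $C\subseteq V$ of $k$ centers is to minimize one of two objectives:
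\begin{itemize}
\item \emph{$k$-center:} the radius $\max_{v\in V}\dist(v,C)$.
\item \emph{$(k,z)$-clustering:} the sum $\cost(C)=\sum_{v\in V}\dist(v,C)^z$, for a constant $z\ge1$. This includes $k$-median ($z=1$) and $k$-means ($z=2$).
\end{itemize}
In the \emph{incremental} versions~\cite{MP03}, the output is a sequence $c_1,\dots,c_k$. For every $\ell\le k$, the prefix $C_\ell=\{c_1,\dots,c_\ell\}$ must approximate the best solution with $\ell$ centers.

The classical greedy algorithms for these problems repeatedly ask how far a vertex is from the centers chosen so far. Recomputing these distances for each center takes $\tilde O(km)$ time. This paper gives an elementary deterministic way to remove the factor $k$.

\subsection{Our Results and the State of the Art}

Let $\Delta$ be the ratio of the largest finite distance to the smallest nonzero one. As in~\cite{FNRS26}, $\tilde O(\cdot)$ hides factors polylogarithmic in $n$ and $\Delta$, and bounds stated in terms of $m$ alone assume $n=O(m)$.

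\paragraph{$k$-Center clustering problem.}
Always choosing the farthest vertex as the next center gives an incremental $2$-approximation~\cite{Gon85,DF85}. Thorup~\cite{Tho05} obtained a randomized $2$-approximation in nearly-linear time. Eppstein, Har-Peled, and Sidiropoulos~\cite{EHS20} and Abboud, Cohen-Addad, Lee, and Manurangsi~\cite{ACLM23} gave randomized nearly-linear time approximations of the farthest-first order, and the latter asked for a deterministic algorithm.

Forster, Nazari, Rao, and Skarlatos~\cite{FNRS26} answered this question by combining the farthest-first rule with the source-insertion data structure of G\'orkiewicz and Karczmarz~\cite{GK25}. The difficulty of the proof lies in that data structure, and Forster and Gr\"osbacher~\cite{FG26} report knowing no practical implementation of such structures. Our main result is a direct proof of the theorem of~\cite{FNRS26}.

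\begin{theorem}\label{thm:center}
For every weighted undirected graph, every $k\ge1$, and every $0<\eps\le1$, a $(2+\eps)$-approximate solution to incremental $k$-center can be computed deterministically in time
\[
O\bigl((m+n\log n)\,\eps^{-1}\log(2k)\log(2\Delta)\bigr)=\tilde O(m/\eps).
\]
\end{theorem}

The entire proof is in Section~\ref{sec:center}. It uses nothing beyond Dijkstra's algorithm and textbook heaps.

\paragraph{$(k,z)$-Clustering problem.}
Mettu and Plaxton~\cite{MP03} gave an incremental constant-factor approximation, which Dupr\'e la Tour and Saulpic~\cite{DS24} simplified and made fast on graphs. The next two theorems were derived in~\cite{FNRS26} from~\cite{GK25} and the approximation analysis of~\cite{DS24}. We prove them in Sections~\ref{sec:greedy}--\ref{sec:det} without citing either ingredient. In both, the graph is connected and $z\ge1$ is constant.

\begin{theorem}\label{thm:rand}
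A randomized algorithm running in $\tilde O(m)$ time returns, with high probability, an $O(1)$-approximate solution to incremental $(k,z)$-clustering.
\end{theorem}

\begin{theorem}\label{thm:det}
For every integer $t\ge1$, a deterministic algorithm running in $\tilde O(tmn^{1/t})$ time returns an $O(t^z)$-approximate solution to incremental $(k,z)$-clustering.
\end{theorem}

We do not revisit the results of~\cite{FNRS26} on clustering with outliers.

\section{Technical Overview}

A natural way to maintain $\dist(v,C)$ is to run Dijkstra's algorithm from each new center and continue only through vertices whose label improves. For a randomly chosen center this is fast~\cite{EHS20,ACLM23}. In a deterministic order, a label may improve very many times by tiny amounts.

\paragraph{The previous approach.}
Following~\cite{CZ21,KMP22}, the data structure of~\cite{GK25} ignores small improvements. Each edge may then carry an error, and these errors add up along paths. To control them, it uses a modified propagation routine, certifies the error on all paths leaving each vertex, and stores a rank for each certificate. A synchronization procedure merges rank classes according to their total degrees, and needs its own amortized analysis.

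\paragraph{Our approach.}
We accept every improvement, but let different searches use slightly different units of length. The searches multiply the edge weights by
\[
q,\quad q-1,\quad q,\quad q-2,\quad q,\quad q-1,\quad q,\quad q-3,\quad\dots
\]
Each search is exact in its own unit, so no error accumulates. A search with a larger multiplier than an earlier one can beat it only if the true distance has dropped noticeably. A search with a smaller multiplier beats it noticeably for free. Between two equal multipliers there is always a smaller one. Hence every change of a label makes noticeable progress, either in the distance or in the label.

The schedule of batches is the binary counter of Bentley and Saxe~\cite{BS80}, which Kyng, Meierhans, and Probst Gutenberg~\cite{KMP22} used to synchronize Dijkstra searches. Paying a small factor on each of logarithmically many levels also occurs in~\cite{KMP22,GK25}. The new step is to put these factors into the edge weights, which makes slack, certificates, and ranks unnecessary. We treat only the addition of centers, that is, of source edges of weight zero, whereas~\cite{GK25} allows source edges of any weight.

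\paragraph{Conventions.}
We contract all edges of weight zero. For $(k,z)$-clustering, a contracted vertex counts with its multiplicity in costs and ball sizes. We scale the weights so that the smallest is $1$. Every finite nonzero distance then lies in $[1,\Delta]$. We assume $k\le n$, since the objective is zero once all vertices are centers.

\section{Deterministic Greedy $k$-Center}\label{sec:center}

We first show how to maintain distances to a growing set of centers, and then apply the farthest-first rule.

\begin{lemma}[Center insertion]\label{lem:insert}
Let $0<\eps\le1$, and let distinct centers $c_1,\dots,c_k$ arrive one at a time. One can deterministically maintain estimates $\delta(v)$ that satisfy, after the $i$-th insertion,
\[
\dist(v,C_i)\le\delta(v)\le(1+\eps)\dist(v,C_i)\qquad\text{for all }v\in V,
\]
together with a vertex of largest estimate. The total time is $O((m+n\log n)\,\eps^{-1}\log(2k)\log(2\Delta))$.
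\end{lemma}

Let $2^{\nu(i)}$ be the largest power of two dividing $i$, and set
\[
L=1+\lfloor\log_2k\rfloor,\qquad q=\lceil(1+1/\eps)L\rceil,\qquad a_i=q-\nu(i).
\]
For $i\le k$ we have $\nu(i)<L$, and so $q/(1+\eps)\le a_i\le q$. When discussing the $i$-th insertion, we write $p=i-2^{\nu(i)}$. No integer strictly between $p$ and $i$ is divisible by $2^{\nu(i)}$, while $p$ is divisible by $2^{\nu(i)+1}$. Therefore
\begin{equation}\label{eq:ruler}
a_j\ge a_i+1\quad\text{for }p<j<i,\qquad\text{and}\qquad a_p\le a_i-1\quad\text{if }p>0.
\end{equation}
Algorithm~\ref{alg:insert} keeps one label $d[v]$ per vertex. Labels start at $\infty$ and are never reset.

\begin{algorithm}[ht]
\caption{\textsc{Insert}$(c_i)$}\label{alg:insert}
\DontPrintSemicolon
$d[c_i]\gets0$ and $Q\gets\{c_{p+1},\dots,c_i\}$, where $p=i-2^{\nu(i)}$\;
\While{$Q\ne\emptyset$}{
  Remove from $Q$ a vertex $u$ of smallest label \tcp*{$u$ is scanned}
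  \ForEach{edge $uv$ with $d[u]+a_i\,w(uv)<d[v]$}{
    $d[v]\gets d[u]+a_i\,w(uv)$ and $Q\gets Q\cup\{v\}$\;
  }
}
\end{algorithm}

Write $D_i(v)=\dist(v,C_i)$, which is nonincreasing in $i$. Let $d_i(v)$ be the label of $v$ after the $i$-th insertion, with $d_0(v)=\infty$.

\begin{lemma}[Closed form]\label{lem:form}
For all $i\ge1$ and $v\in V$, we have $d_i(v)=\min_{1\le j\le i}a_jD_j(v)$.
\end{lemma}

\begin{proof}
We use induction on $i$. The $i$-th search starts from centers, all of label $0$. Any value it writes to $v$ is thus $a_i$ times the length of a walk from $C_i$ to $v$, and is at least $a_iD_i(v)$. Call $v$ \emph{improvable} if $a_iD_i(v)<d_{i-1}(v)$. It remains to show that an improvable vertex $v$ receives the label $a_iD_i(v)$. Let $P$ be a shortest path from $C_i$ to $v$.

\emph{The first vertex of $P$ is initially in $Q$.} This is clear if $p=0$. Otherwise $a_iD_i(v)<a_pD_p(v)$ and $a_p<a_i$ give $D_i(v)<D_p(v)$, so $P$ does not start in $C_p$.

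\emph{Every later vertex $u$ of $P$ is improvable.} Fix $j<i$. If $a_j>a_i$, then $a_jD_j(u)>a_iD_i(u)$, because $D_j(u)\ge D_i(u)>0$. If $a_j\le a_i$, then
\[
a_jD_j(u)\ \ge\ a_jD_j(v)-a_j\dist(u,v)\ >\ a_iD_i(v)-a_i\dist(u,v)\ =\ a_iD_i(u).
\]

So the old labels never block the search along $P$. By induction along $P$, each of its vertices $u$ enters $Q$ and is scanned with label $a_iD_i(u)$.
\end{proof}

\begin{lemma}[Few changes]\label{lem:few}
The label of a vertex $v$ changes in at most $2+q\ln(2\Delta^2)$ insertions.
\end{lemma}

\begin{proof}
Suppose the label changes in insertions $j<i$. By Lemma~\ref{lem:form}, $d_j(v)=a_jD_j(v)$ and $d_i(v)=a_iD_i(v)$. We apply~\eqref{eq:ruler} in two cases.
\begin{itemize}
\item If $j>p$, then $a_i\le(1-1/q)\,a_j$, so $d_i(v)\le(1-1/q)\,d_j(v)$.
\item If $j\le p$, then $a_iD_i(v)<a_pD_p(v)$ and $a_p\le(1-1/q)\,a_i$, so $D_i(v)\le(1-1/q)\,D_j(v)$.
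\end{itemize}
Neither the label nor the distance ever increases, so their product shrinks by a factor of at most $1-1/q\le e^{-1/q}$ from each change to the next. After a change in insertion $i$, this product is $a_iD_i(v)^2$. It therefore lies in $[q/2,\,q\Delta^2]$ or is $0$, and a zero label never changes again.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:insert}]
By Lemma~\ref{lem:form}, $\frac{q}{1+\eps}D_i(v)\le d_i(v)\le qD_i(v)$. So $\delta(v)=(1+\eps)\,d[v]/q$ has the required accuracy.

As always in Dijkstra's algorithm, labels leave $Q$ in nondecreasing order, so one search scans a vertex at most once. It scans $v$ only if the label of $v$ changes or $v$ is in the initial batch. Batches with the same value of $\nu(i)$ are disjoint, so $v$ is in at most $L$ batches. By Lemma~\ref{lem:few}, $v$ is scanned $O(q\log(2\Delta))$ times in total.

With a Fibonacci heap for $Q$, a scan costs $O(\deg(v)+\log n)$ amortized time. This also pays for updating $v$, after the search, in a max-heap of all labels. Summing over $v$ gives the bound.
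\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:center}]
Use Lemma~\ref{lem:insert} with accuracy $\eps/2$. Choose $c_1$ arbitrarily, and always insert a vertex of largest estimate next. The running time is that of the lemma.

The ratio follows from Gonzalez's argument~\cite{Gon85}. Fix $\ell\le k$, and let $x$ be a vertex farthest from $C_\ell$, at distance $R>0$. (If $R=0$, there is nothing to prove.) For $1\le i<\ell$, the estimates after the $i$-th insertion satisfy
\[
(1+\eps/2)\dist(c_{i+1},C_i)\ \ge\ \delta(c_{i+1})\ \ge\ \delta(x)\ \ge\ \dist(x,C_i)\ \ge\ R.
\]
Hence the $\ell+1$ vertices $c_1,\dots,c_\ell,x$ are pairwise at distance at least $R/(1+\eps/2)$. In an optimal solution with $\ell$ centers and radius $\mathrm{OPT}_\ell$, two of them are assigned to the same center. Thus $R/(1+\eps/2)\le2\,\mathrm{OPT}_\ell$, that is, $R\le(2+\eps)\,\mathrm{OPT}_\ell$.
\end{proof}

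\section{Greedy $(k,z)$-Clustering Algorithm}\label{sec:greedy}

From now on $G$ is connected. The algorithm and the charging argument of this section are condensed versions of those in~\cite{MP03,DS24}. The accounting for the truncated Dijkstra searches follows~\cite{FNRS26}.

Let $B(v,r)=\{u:\dist(v,u)\le r\}$, and fix parameters $\alpha,\rho\ge1$. Let $\R$ consist of $O(\log(2\alpha\Delta))$ consecutive powers of $6$, the smallest being $r_{\min}<1/(30\alpha)$ and the largest at least $\Delta$. We assume that every \emph{pair} $(v,r)\in V\times\R$ has a value with
\begin{equation}\label{eq:value}
r^z|B(v,r)|\ \le\ \Val(v,r)\ \le\ \rho\,r^z|B(v,\alpha r)|.
\end{equation}
Taking running maxima over $r$ preserves~\eqref{eq:value}, so we may assume that $\Val(v,r)$ is nondecreasing in $r$. Algorithm~\ref{alg:greedy} uses Lemma~\ref{lem:insert} with $\eps=1$.

\begin{algorithm}[ht]
\caption{Recursive greedy}\label{alg:greedy}
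\DontPrintSemicolon
\ForEach{pair $(x,r)$ by nonincreasing value, until there are $k$ centers}{
  \If{$\delta(x)>30\alpha r$}{
    \While{$r>r_{\min}$}{
      $x\gets\arg\max_{y\in B(x,3\alpha r)}\Val(y,r/6)$, and then $r\gets r/6$\;
    }
    \textsc{Insert}$(x)$\;
  }
}
\end{algorithm}

The pairs visited while choosing $c_i$ form the $i$-th \emph{chain}. The first is its \emph{head}, and the successor of a pair is its \emph{child}. Three facts are immediate.
\begin{enumerate}
\item[(a)] If $(x,r)$ is in a chain, all later vertices of the chain, including its center, are within $3\alpha r\sum_{j\ge0}6^{-j}\le4\alpha r$ of $x$.
\item[(b)] If $(x,r)$ is a head, then $x$ is farther than $15\alpha r$ from all earlier centers.
\item[(c)] Once the outer loop has processed $(x,r)$, some center is within $30\alpha r$ of $x$.
\end{enumerate}
By (a) and (b) the centers are distinct. By (c) with $r=r_{\min}$, the algorithm does find $k$ centers.

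\begin{lemma}\label{lem:sep}
Let $(x,r)$ be in the $i$-th chain, and let $(y,s)$ be in a later chain with head $(y_0,s_0)$. If $B(x,3\alpha r)$ meets $B(y,3\alpha s)$, then $s\le s_0\le r/6$.
\end{lemma}

\begin{proof}
By (a) and (b), $15\alpha s_0<\dist(y_0,c_i)\le4\alpha s_0+3\alpha s+3\alpha r+4\alpha r\le7\alpha(s_0+r)$. Hence $s_0<r$, and both are powers of $6$.
\end{proof}

In particular, the balls $B(x,3\alpha r)$ explored for a fixed $r$ are disjoint. Truncated Dijkstra searches find all of them in $O(m+n\log n)$ time. Given the values, Algorithm~\ref{alg:greedy} therefore runs in $\tilde O(m|\R|)$ time.

\begin{lemma}\label{lem:ratio}
For all $\ell\le k$ and all $\Gamma\subseteq V$ of size $\ell$, we have $\cost(C_\ell)\le(1+\rho)(181\alpha)^z\cost(\Gamma)$.
\end{lemma}

\begin{proof}
Consider only the first $\ell$ chains. Let $\lambda$ be the value of the last head, so that every head has value at least $\lambda$.

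\emph{Step 1: Bounding the cost.} For $o\in\Gamma\setminus C_\ell$, let $r_o$ be the largest radius in $\R$ with $\dist(o,C_\ell)>30\alpha r_o$, and put $f(o)=\Val(o,r_o)$. For $o\in\Gamma\cap C_\ell$, put $r_o=f(o)=0$. In both cases $\dist(o,C_\ell)\le180\alpha r_o$. Also $f(o)\le\lambda$, since by (c) the pair $(o,r_o)$ has not yet been processed when $o\notin C_\ell$. If $o$ is the vertex of $\Gamma$ nearest to $v$, then $\dist(v,C_\ell)\le181\alpha\max\{\dist(v,o),r_o\}$. Summing $z$-th powers and using~\eqref{eq:value},
\[
\cost(C_\ell)\le(181\alpha)^z\Bigl(\cost(\Gamma)+\sum_{o\in\Gamma}f(o)\Bigr).
\]
It remains to prove $\sum_of(o)\le\rho\cost(\Gamma)$.

\emph{Step 2: Making the chains disjoint.} The \emph{zone} of a pair $(x,r)$ is $B(x,2\alpha r)$. Call $(x,r)$ \emph{crowded} if its zone meets a zone of a later chain, say one with head $(y_0,s_0)$. Then $s_0\le r/6$ by Lemma~\ref{lem:sep}, and so $\dist(x,y_0)\le2\alpha r+6\alpha s_0\le3\alpha r$. Thus $(x,r)$ has a child, whose value is at least $\Val(y_0,r/6)\ge\Val(y_0,s_0)\ge\lambda$.

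The \emph{tail} of a chain consists of the pairs after its last crowded pair, or is the whole chain if no pair is crowded. Every tail begins with a pair of value at least $\lambda$, and zones from different tails are disjoint.

\emph{Step 3: Charging.} Call a pair \emph{hit} if its zone meets $\Gamma$. If $(x,r)$ is not hit, all of $B(x,\alpha r)$ is farther than $r$ from $\Gamma$. By~\eqref{eq:value}, its zone then contributes at least $\Val(x,r)/\rho$ to $\cost(\Gamma)$. So it suffices to assign to each $o$ with $f(o)>0$ a pair that is not hit and has value at least $f(o)$, using each tail at most once.

For each tail that has a hit pair, take the last one, $(x,r)$, and pick $o\in\Gamma$ in its zone. Different tails pick different vertices. Suppose $f(o)>0$. Then $r>r_{\min}$, since otherwise the zone is a single center. By (a), $\dist(o,C_\ell)\le6\alpha r$, so $r_o\le r/6$. The child of $(x,r)$ is not hit, and its value is at least $\Val(o,r/6)\ge f(o)$. Assign it to $o$.

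The tails without a hit pair are as many as the vertices of $\Gamma$ not picked. Match them arbitrarily, and assign to each such vertex the first pair of its tail, which has value at least $\lambda$.
\end{proof}

\section{Randomized $(k,z)$-Clustering Algorithm on Graphs}\label{sec:rand}

Only the values remain to be computed. We use the standard sampling form of Cohen's size estimation~\cite{Coh97}.

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
For each $j=0,\dots,\lfloor\log_2n\rfloor$, draw $\Theta(\log n)$ independent samples, each containing every (uncontracted) vertex independently with probability $2^{-j}$. Compute the distances from each sample with one Dijkstra search. For a ball $B=B(v,r)$, let $j^*$ be the largest $j$ for which at least half of the samples meet $B$.

A sample meets $B$ with probability at least $1-1/e$ if $2^j\le|B|$, and at most $1/4$ if $2^j\ge4|B|$. By a Chernoff bound and a union bound over the at most $n^2$ distinct balls, with high probability all balls satisfy $|B|/2<2^{j^*}<4|B|$. Then $\Val(v,r)=2^{j^*+1}r^z$ satisfies~\eqref{eq:value} with $\alpha=1$ and $\rho=8$. All values take $\tilde O(m)$ time, and Lemma~\ref{lem:ratio} gives the ratio.
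\end{proof}

\section{Deterministic $(k,z)$-Clustering Algorithm on Graphs}\label{sec:det}

As in~\cite{FNRS26}, we take the values from the deterministic Thorup--Zwick construction. One cluster per ball suffices, by the argument behind the tree covers of~\cite{TZ05}.

\begin{theorem}[\cite{TZ05,RTZ05}]\label{thm:tz}
Given a connected undirected graph with positive weights and an integer $t\ge1$, one can deterministically compute the following in $\tilde O(tmn^{1/t})$ time:
\begin{itemize}
\item sets $V=A_0\supseteq A_1\supseteq\dots\supseteq A_t=\emptyset$;
\item for every vertex $v$ and every nonempty $A_i$, a nearest vertex of $A_i$ and its distance from $v$;
\item for every $x\in A_i\setminus A_{i+1}$, the cluster $K(x)=\{u:\dist(u,x)<\dist(u,A_{i+1})\}$, with the distances from $x$ to its members.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
We may assume $t\le1+\log_2n$. Apply Theorem~\ref{thm:tz} and sort each cluster by distance. Given $(v,r)$, let $i$ be the smallest index with $\dist(v,A_{i+1})>\dist(v,A_i)+2r$. It exists because $A_t=\emptyset$. Let $x$ be the vertex of $A_i$ nearest to $v$. Then $x\notin A_{i+1}$ and $\dist(v,x)\le2ir\le(2t-2)r$. Every $u\in B(v,r)$ satisfies
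\[
\dist(u,x)\le\dist(v,A_i)+r<\dist(v,A_{i+1})-r\le\dist(u,A_{i+1}).
\]
Hence $N=K(x)\cap B(x,(2t-1)r)$ satisfies $B(v,r)\subseteq N\subseteq B(v,4tr)$, and a binary search yields $|N|$. So $\Val(v,r)=r^z|N|$ satisfies~\eqref{eq:value} with $\alpha=4t$ and $\rho=1$. The total time is $\tilde O(tmn^{1/t})$, and Lemma~\ref{lem:ratio} gives the ratio $O(t^z)$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ACLM23} A.~Abboud, V.~Cohen-Addad, E.~Lee, and P.~Manurangsi. On the fine-grained complexity of approximating $k$-center in sparse graphs. In \emph{SOSA}, 2023.
\bibitem{BS80} J.~L. Bentley and J.~B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. \emph{J. Algorithms}, 1(4), 1980.
\bibitem{CZ21} S.~Chechik and T.~Zhang. Incremental single source shortest paths in sparse digraphs. In \emph{SODA}, 2021.
\bibitem{Coh97} E.~Cohen. Size-estimation framework with applications to transitive closure and reachability. \emph{J. Comput. Syst. Sci.}, 55(3), 1997.
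\bibitem{DS24} M.~Dupr\'e la Tour and D.~Saulpic. Faster and simpler greedy algorithm for $k$-median and $k$-means. arXiv:2407.11217.
\bibitem{DF85} M.~E. Dyer and A.~M. Frieze. A simple heuristic for the $p$-centre problem. \emph{Oper. Res. Lett.}, 3(6), 1985.
\bibitem{EHS20} D.~Eppstein, S.~Har-Peled, and A.~Sidiropoulos. Approximate greedy clustering and distance selection for graph metrics. \emph{J. Comput. Geom.}, 2020. arXiv:1507.01555.
\bibitem{FG26} S.~Forster and M.~Gr\"osbacher. An experimental evaluation of static $k$-center clustering algorithms on graphs. arXiv:2610.29781, 2026.
\bibitem{FNRS26} S.~Forster, Y.~Nazari, R.~Rao K.N., and A.~Skarlatos. Faster randomized and deterministic $k$-clustering on graphs. arXiv:2607.07615, 2026.
\bibitem{Gon85} T.~F. Gonzalez. Clustering to minimize the maximum intercluster distance. \emph{Theor. Comput. Sci.}, 38, 1985.
\bibitem{GK25} A.~G\'orkiewicz and A.~Karczmarz. On incremental approximate shortest paths in directed graphs. In \emph{ICALP}, 2025. arXiv:2502.10348.
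\bibitem{KMP22} R.~Kyng, S.~Meierhans, and M.~Probst Gutenberg. Incremental SSSP for sparse digraphs beyond the hopset barrier. In \emph{SODA}, 2022. arXiv:2110.11712.
\bibitem{MP03} R.~R. Mettu and C.~G. Plaxton. The online median problem. \emph{SIAM J. Comput.}, 32(3), 2003.
\bibitem{RTZ05} L.~Roditty, M.~Thorup, and U.~Zwick. Deterministic constructions of approximate distance oracles and spanners. In \emph{ICALP}, 2005.
\bibitem{Tho05} M.~Thorup. Quick $k$-median, $k$-center, and facility location for sparse graphs. \emph{SIAM J. Comput.}, 34(2), 2005.
\bibitem{TZ05} M.~Thorup and U.~Zwick. Approximate distance oracles. \emph{J. ACM}, 52(1), 2005.
\end{thebibliography}

\end{document}
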